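\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\T}{\mathbb T}
\newcommand{\Ex}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\re}{\operatorname{Re}}

\title{Transmission channels, anticipation, and the number of identified shocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Agents react to the expected path of a mediator variable, so its contribution to an impulse response is subject to the Lucas critique. The known model-free remedy requires identified shocks that span this path. We determine how much shocks reveal when they do not span it, in linearized heterogeneous-agent economies with an unknown and arbitrarily rich state space. With $q$ mediators, $r$ randomly drawn shocks, and impulse responses known to within $\delta$, the identified set for a contribution has length $(e^{-r/(qC)}+\delta)^{\alpha+o(1)}$ almost surely. Here $C$ is a capacity and $\alpha$ is a harmonic measure. If $H$ is the effective planning horizon, $C$ is of order $H$ in general, $\sqrt H$ when individual states are sticky, and $\log H$ when they are reversible. No design of the shocks improves these constants. The exponent $\alpha$ is the exact cost of extrapolating from transitory shocks to persistent paths. Confidence intervals obtained by convex programming attain the rate.
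\end{abstract}

\section{Introduction}

An impulse response records what a shock does to the economy, and the debate that follows is usually about how it does so. Does an oil-price shock depress spending because interest rates rise or because real incomes fall? Dufour and Wang (2025), henceforth DW, address such questions by allocating an impulse response to mediator variables. Each contribution combines an exposure margin, the movement of the mediator, with a propagation margin, the effect of that movement on the outcome. Their propagation margin comes from a fixed vector autoregression (VAR), and they point out that the critique of Lucas (1976) applies to it. Forward-looking agents react to the whole expected path of a mediator, and a VAR does not say how they would react to another path.

Existing remedies are demanding. McKay and Wolf (2023), henceforth MW, show that the effect of an anticipated path is identified when the path is a linear combination of those generated by identified shocks. Covering all paths takes infinitely many shocks. Caravello, McKay and Wolf (2026) add that the available monetary shocks are short-lived, and they use structural models to extrapolate to persistent changes. Two questions remain. How many shocks are needed if no particular model is imposed? And how far can one extrapolate from them?

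This paper answers both questions for populations of forward-looking agents who make discrete choices. The researcher does not know their states, payoffs or transition laws, and the number of forward-looking variables can be infinite. Suppose that there are $q$ mediators and that the responses to $r$ shocks are known to within $\delta$. We prove that the identified set for a mediator's contribution has length
\begin{equation}\label{eq:intro}
\big(e^{-r/(qC)}+\delta\big)^{\alpha+o(1)},
\end{equation}
with explicit constants $C$ and $\alpha$. This is both an upper and a lower bound. It holds at each horizon, for each economy in the interior of the class considered, and for almost every draw of the shocks. It has four consequences.

\emph{First}, the number of shocks needed depends on how individual states move. Let $H$ be the effective horizon over which agents weigh news. Without restrictions, $C$ is of order $H$, and little can be gained over spanning. If agents keep their state with probability at least one half in each period, $C$ is of order $\sqrt H$. If individual states are reversible, $C$ is of order $\log H$. At $H=100$, the three constants are $99.5$, $7.0$ and $2.4$.

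\emph{Second}, the shocks need no special shape. Random shocks achieve the same exponent as the best shocks that a researcher could design.

\emph{Third}, persistent paths can be evaluated from transitory shocks, at a known cost. We have $\alpha=1$ if the mediator's path dies out at least as fast as the shocks, and $0<\alpha<1$ otherwise.

\emph{Fourth}, the rate is attained by explicit confidence intervals, and no uniformly valid interval has a better exponent. With noise of order $T^{-1/2}$, a number of shocks of order $\log T$ gives length $T^{-\alpha/2+o(1)}$.

\textit{Related literature.}
Like DW, Wegner et al.\ (2025) decompose an impulse response under a given law of motion. Our target is instead the decomposition of Kaplan, Moll and Violante (2018), which feeds one equilibrium price path at a time into agents' decision problems. It is normally computed from a calibrated model. Its propagation margin is the sequence-space Jacobian of Auclert et al.\ (2021), whose factorization underlies Proposition~\ref{prop:ant}.

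Bernanke, Gertler and Watson (1997), Sims and Zha (2006), and Kilian and Lewis (2011) impose a path through repeated surprises; Wang (2024) compares this design with that of MW. MW also suggest combining several shocks with later surprises to keep forecast errors small. Our estimator is of this kind, and we determine which forecast errors matter and how small they can be made. Barnichon and Mesters (2020) and Beraja (2023) obtain identification by restricting finite systems of aggregate equations. We are not aware of an earlier convergence rate, or lower bound, for economies with unrestricted heterogeneity.

The mathematical tools are classical. Rational interpolation is treated by Walsh (1935), and the link between capacity and the approximation of analytic functions by Widom (1972) and Fisher and Micchelli (1980). Beckermann and Townsend (2017) apply such results to structured matrices. Learning a matrix from its action on a few vectors is studied by Halko, Martinsson and Tropp (2011) and Halikias and Townsend (2022), and fractional rates of extrapolation by Demanet and Townsend (2019). These results do not apply directly, because a Jacobian need not be close to any matrix of low rank. Only the part of it that is due to anticipation can be compressed, one frequency at a time. The lower bound must also be realized by optimizing agents. Our intervals allow for bias as in Donoho (1994) and Armstrong and Koles\'ar (2018).

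\textit{Outline.}
Section~\ref{sec:question} poses the problem, and Section~\ref{sec:model} describes the economies. Section~\ref{sec:id} states the main theorem. Section~\ref{sec:inf} treats inference, and Section~\ref{sec:con} concludes. The appendices contain the proofs.

\section{Macroeconomic channels and anticipation}\label{sec:question}

This section defines a mediator's contribution when agents look ahead, and shows by example why shocks can be informative about paths they do not span.

\subsection{Channel questions with forward-looking agents}

A \emph{path} is a summable sequence $e=(e_t)_{t\ge0}$ of deviations of the $q$ mediators from steady state, announced at date zero. We write $e(z)=\sum_te_tz^t$, and $e_k$ for the coordinate of mediator $k$. To first order, the outcome responds by a sequence $\Theta e$, where the linear map $\Theta$ is the propagation margin. The response $(\Theta e)_h$ at horizon $h$ depends on $e_t$ for $t>h$ as well as for $t\le h$.

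Let $v^k$ be the path in which mediator $k$ follows its impulse response to the shock of interest and the other mediators stay at zero. We call it the \emph{exposure path}. The impulse response of the outcome is
\begin{equation}\label{eq:decomp}
\theta_{y,h}=d_h+\sum_{k=1}^q\mathcal C_k(h),\qquad \mathcal C_k(h)=(\Theta v^k)_h,
\end{equation}
where $d$ is the direct effect of the shock. The contribution $\mathcal C_k(h)$ is the part of the response that would disappear if mediator $k$ stayed fixed and agents knew it, with the other mediators' paths unchanged. Unlike the contribution in DW, it lets agents revise their expectations. We fix $k$ and write $v=v^k$.

\subsection{Evidence from identified shocks}

The researcher has identified $r$ shocks that affect the outcome only through the mediators. They need not be policy shocks. Shock $i$ moves the mediators along a path $u^i$ and the outcome along $y^i=\Theta u^i$. If $v=\sum_ic_iu^i$, then $\Theta v=\sum_ic_iy^i$, which is the argument of MW. We ask what can be said when no such representation exists.

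\subsection{A numerical illustration}

Take one mediator and five shocks, which announce a one-period movement at dates $0,\ldots,4$. Let $J_s$ be the impact response to news about date $s$. We observe $J_0,\ldots,J_4$ and want $J_5$. In the economies described below,
\[
J_s=\beta^s\langle\phi,P^{s-1}\psi\rangle,\qquad s\ge1,
\]
where $\beta$ is the discount factor, $P$ is the transition kernel of individual states, and $\phi,\psi$ are unknown functions of norm at most one.

Without restrictions, the five shocks may reveal nothing. If a choice pays off exactly five periods later, agents respond to none of them, and yet $J_5$ can be as large as the scale of the outcome allows. Suppose instead that agents keep their state with probability at least one half. Then $\|(P-I/2)^4\|\le1/16$, so that
\[
\Big|J_5-2\beta J_4+\tfrac32\beta^2J_3-\tfrac12\beta^3J_2+\tfrac1{16}\beta^4J_1\Big|\le\beta^5/16 .
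\]
For $\beta=0.99$, the prior bound $|J_5|\le0.951$ is replaced by an interval of half-length $0.059$, whatever the number of states. The rest of the paper extends this observation to all horizons, general shocks and noisy data.

\section{Heterogeneous agents and the propagation margin}\label{sec:model}

This section introduces three classes of economies and the restriction that each places on anticipation.

\subsection{Framework}

There is a unit mass of agents with discount factor $\beta\in(0,1)$. An agent's state $x$ lies in a standard Borel space. She picks an action $a$ from a finite set, not all of which need be available in every state, and her next state is drawn from $Q(\cdot\mid x,a)$. Her payoff is $g_0(x,a)+g(x,a)'e_t$ plus an independent extreme-value taste shock, as in Rust (1987). The function $g_0$ is bounded. Values satisfy
\begin{equation}\label{eq:bellman}
V_t(x)=\log\sum_a\exp\big\{g_0(x,a)+g(x,a)'e_t+\beta(QV_{t+1})(x,a)\big\},
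\end{equation}
and choice probabilities are proportional to the terms of the sum. When $e=0$, the state follows a Markov kernel $P$. The population starts from an invariant distribution $\mu$ of $P$. The outcome is a distributed lag of population averages,
\[
Y_t=\sum_{\ell\ge0}\Ex f_\ell(x_{t-\ell},a_{t-\ell}),
\]
and $\Theta e$ is its derivative at the steady state in the direction $e$.

Some bound on the size of responses is needed. We assume that each coordinate of $g$ is bounded by one and that $|f_\ell|\le F_\ell$, where the $F_\ell$ are given positive numbers that sum to one. Multiplying these bounds by a constant rescales $\Theta$ and leaves our exponents unchanged. The state space, $g_0$, $g$, $Q$ and the $f_\ell$ are otherwise unknown.

\subsection{Three classes of individual dynamics}

\begin{definition}[Classes of economies]\label{def:class}
The \emph{unrestricted} class contains all maps $\Theta$ generated in this way. The \emph{sticky} class requires $P(x,\{x\})\ge1/2$ for all $x$. The \emph{reversible} class requires $P$ to be reversible with respect to $\mu$. We associate with them the sets $E=\beta S\subset\mathbb C$, where, respectively,
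\[
S=\{|\zeta|\le1\},\qquad S=\{|\zeta-\tfrac12|\le\tfrac12\},\qquad S=[-1,1].
\]
\end{definition}

Stickiness holds when opportunities to move and idiosyncratic events arrive infrequently. Reversibility holds when agents move between neighboring rungs of a ladder. It also holds when they choose their next location or sector subject to symmetric moving costs, as in Artu\c c, Chaudhuri and McLaren (2010). All three classes allow any number of permanent unobserved types.

We write $\cE$ for any one of the classes. It is convex, because merging two populations averages their responses. We call $\Theta$ \emph{interior} if $\Theta/(1-\eta)\in\cE$ for some $\eta\in(0,1)$, so that the bound on the size of responses is slack.

\subsection{A bound on anticipation effects}

Let $\T$ be the unit circle, with arc length normalized to one. For $z\in\T$ and a complex path $e$, define
\begin{equation}\label{eq:seminorm}
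\|e\|_z=\sum_{k=1}^q\Big(|e_k(z)|+\beta\max_{\lambda\in E}\Big|\frac{e_k(z)-e_k(\lambda)}{z-\lambda}\Big|\Big)\le\frac{\|e\|_1}{1-\beta}.
\end{equation}

\begin{proposition}[Anticipation at a given frequency]\label{prop:ant}
Each $\Theta\in\cE$ maps paths to square-summable sequences. For almost every $z\in\T$, the transform $(\Theta e)(z)$ can be defined as a linear functional of $e$ such that
\[
|(\Theta e)(z)|\le B_\Theta(z)\,\|e\|_z\quad\text{for all }e,\qquad\text{where }\int_\T B_\Theta^2\le1 .
\]
\end{proposition}

Appendix~\ref{app:ant} gives the proof.

In a backward-looking economy, the response at frequency $z$ depends only on $e(z)$. Here it also depends on the present values $e(\lambda)$, but only at the discount factors $\lambda\in E$. Two paths that agree at $z$ and nearly agree on $E$ have nearly the same effect at that frequency, however much they differ date by date.

\section{The identified set for a mediator's contribution}\label{sec:id}

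This section bounds a contribution for given shocks and then finds the exact rate at which its identified set shrinks. For a true economy $\Theta$ and a tolerance $\delta\ge0$, that set is the interval
\[
\cI(r,\delta)=\big\{(\Theta'v)_h:\ \Theta'\in\cE,\ \|\Theta'u^i-\Theta u^i\|_2\le\delta\text{ for }i=1,\ldots,r\big\}.
\]

\subsection{Bounds from given shocks}

We let the weight on each shock vary with the frequency. For $c_1,\ldots,c_r\in L^2(\T)$, set
\begin{equation}\label{eq:est}
\widehat{\mathcal C}(h)=\re\int_\T z^{-h}\sum_ic_i(z)y^i(z),\qquad
\mathcal B(c)^2=\int_\T\Big\|v-\sum_ic_i(z)u^i\Big\|_z^2 .
\end{equation}
In the second integral, the numbers $c_i(z)$ are held fixed and multiply the paths $u^i$.

\begin{proposition}[Bounds on a contribution]\label{prop:bound}
Let $u^1,\ldots,u^r$ and $v$ be any paths. If $\Theta\in\cE$ and $\|\Theta u^i-y^i\|_2\le\delta$ for all $i$, then at every horizon
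\begin{equation}\label{eq:bound}
\big|(\Theta v)_h-\widehat{\mathcal C}(h)\big|\le\mathcal B(c)+\delta\sum_i\|c_i\|_2 .
\end{equation}
\end{proposition}

The proof is also in Appendix~\ref{app:ant}.

Constant weights give the estimator of MW. With one mediator and one shock, $c_1(z)=v(z)/u^1(z)$ gives the method of repeated surprises when the surprises are stable, and $\mathcal B(c)$ bounds its bias from anticipation. Better weights are found by minimizing
\begin{equation}\label{eq:program}
\Big\|v-\sum_ic_iu^i\Big\|_z^2+\delta^2\sum_i|c_i|^2
\end{equation}
over $c\in\mathbb C^r$, separately at each $z$. This is a convex program, and it minimizes the right side of \eqref{eq:bound} up to a factor $\sqrt{2r}$.

\subsection{The length of the identified set}

To count shocks, we must rule out that they are all copies of one another. We treat them as draws from a population whose paths die out at a rate $\rho\in(0,1)$.

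\begin{assumption}[Identified shocks]\label{ass:shock}
We have $u^i_t=\rho^t\xi^i_t$, where $\xi^1,\xi^2,\ldots$ are independent copies of a random sequence $\xi$ in $\mathbb R^q$. There is a constant $A$ such that, for every real sequence $\gamma$ with $\|\gamma\|_2=1$ and every $s>0$,
\[
\Ex\Big(\sum_t\gamma_t'\xi_t\Big)^2\le A,\qquad \Pr\Big(\Big|\sum_t\gamma_t'\xi_t\Big|\le s\Big)\le As .
\]
\end{assumption}

For example, $\xi$ can be a square-summable mean plus a stationary Gaussian sequence whose spectral density is bounded above and away from zero. The shocks may thus share a common hump shape. The researcher does not need to know their distribution.

\begin{assumption}[Exposure path]\label{ass:path}
The function $v(z)$ is not identically zero. It is meromorphic in $|z|<1/\rho$ with finitely many poles, none of which lies in $|z|\le1$.
\end{assumption}

Every nonzero impulse response of a stable VAR qualifies. Its poles are reciprocals of eigenvalues of the companion matrix.

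Let $\omega$ be the function that is harmonic on $\{|z|<1/\rho\}\setminus E$, continuous on $\mathbb C$, zero on $E$, and one on $|z|\ge1/\rho$. It is the harmonic measure of the outer circle. For $\beta<R<1/\rho$, its average over $|z|=R$ is affine in $\log R$. Define $C$ and $\alpha$ by
\begin{equation}\label{eq:Calpha}
\int_\T\omega(Rz)=1-C\log\frac1{\rho R},\qquad
\alpha=\min\{\omega(t):t\text{ is a pole of }v\},
\end{equation}
with $\alpha=1$ if there is no pole. The number $C$ is the capacity of the condenser formed by $E$ and the outer circle, and $\alpha\in(0,1]$. Write $\|e\|_\rho^2=\sum_t\rho^{-2t}|e_t|^2$.

\begin{theorem}[Length of the identified set]\label{thm:main}
Let $\cE$ be any of the classes in Definition~\ref{def:class}.
\begin{enumerate}
\item[(i)] Under Assumptions~\ref{ass:shock} and~\ref{ass:path}, the following holds with probability one. For every interior $\Theta\in\cE$ and every horizon $h$,
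\begin{equation}\label{eq:main}
|\cI(r,\delta)|=\big(e^{-r/(qC)}+\delta\big)^{\alpha+o(1)}
\end{equation}
as $r\to\infty$ and $\delta\to0$ with $\log r=o(\log(1/\delta))$, the case $\delta=0$ included. The infimum over $c$ of the right side of \eqref{eq:bound} has the same rate. The upper bound is therefore uniform over all $\Theta\in\cE$ and all horizons.
\item[(ii)] Fix an interior $\Theta$ and a horizon. Let $L_r$ be the supremum of $|\cI(r,0)|$ over all mediators and all exposure paths with $\|v\|_\rho\le1$. Then
\[
L_r\ge e^{-(1+o(1))r/(qC)}
\]
uniformly over all choices of the paths $u^1,\ldots,u^r$. Under Assumption~\ref{ass:shock}, equality holds with probability one.
\end{enumerate}
\end{theorem}

Appendix~\ref{app:main} gives the proof.

For the upper bound, $nq$ shocks match the present values of $v$ at $n$ well-spread discount factors in $E$. A further $3q$ shocks match $v$ at the frequency in question. The remaining path is exponentially small on all of $E$, so agents hardly react to it. For the lower bound, we add to the true population a group of agents who, taken together, barely respond to any observed shock but do respond to $v$.

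\subsection{The number of shocks and the cost of extrapolation}

By \eqref{eq:main}, an interval of length $\varepsilon$ requires
\[
r=(1+o(1))\,\frac{qC}{\alpha}\log\frac1\varepsilon\quad\text{shocks, measured to within}\quad\delta=\varepsilon^{1/\alpha+o(1)} .
\]
News about date $t$ has size $\rho^t$ and is discounted by $\beta^t$. We therefore call $H=1/(1-\rho\beta)$ the effective planning horizon.

\begin{proposition}[The constants in the three classes]\label{prop:const}
Let $\sigma=\rho\beta$, let $\varkappa=2\sigma/(1+\sigma^2)$, and let $\mathbf K$ be the complete elliptic integral of the first kind. Then $C$ is as in Table~\ref{tab}. If $v$ decays as $\tau^t$, with a single pole at $1/\tau$, then for fixed $\rho$ and $\tau\beta\to1$ the exponent $\alpha$ is of exact order $1-\tau\beta$ in the unrestricted and sticky classes. It is of exact order $\sqrt{1-\tau\beta}$ in the reversible class.
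\end{proposition}

Appendix~\ref{app:rest} gives the proof.

\begin{table}[ht]
\centering
\caption{Shocks per mediator needed to shrink the identified set by a factor $e$}\label{tab}
\medskip
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{l|cccc}
\hline\hline
Class & $C$ & As $H\to\infty$ & $H=10$ & $H=100$\\
\hline
Unrestricted & $1/\log(1/\sigma)$ & $H$ & 9.49 & 99.5\\
Sticky & $1/\operatorname{arccosh}(1/\sigma)$ & $\sqrt{H/2}$ & 2.14 & 7.04\\
Reversible & $2\mathbf K(\varkappa)/\{\pi\mathbf K(\sqrt{1-\varkappa^2})\}$ & $(4/\pi^2)\log(4H)$ & 1.47 & 2.43\\
\hline\hline
\end{tabular}

\smallskip
{\footnotesize\emph{Note.} The entries are asymptotic slopes as $r\to\infty$, for $\delta=0$ and $\alpha=1$.}
\end{table}

Spanning does not benefit from stickiness or reversibility. Take $q=1$ and agents with a static choice, so that $\Theta=F_0I$ belongs to every class. Given $r$ shocks, some path supported on dates $0,\ldots,r$ is orthogonal to all of them. Scaled to $\|v\|_\rho=1$, it has $\|v\|_2\ge\rho^r$. Any one linear combination of the observed responses then misses $\Theta v$ by at least $F_0\rho^r/\sqrt{r+1}$ at some horizon. The constant for spanning is thus at least $1/\log(1/\rho)$, which exceeds the first row of the table and is close to it for $\beta$ near one. Spanning is nearly optimal in the unrestricted class, and far from optimal in the other two when $H$ is large.

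The exponent $\alpha$ qualifies the need for a structural model in extrapolation. Transitory shocks do identify the effect of a persistent path in the limit. But in the unrestricted class $\alpha=\log(\tau\beta)/\log(\rho\beta)$ for $\tau>\rho$, and this can be small. The lower bound shows that any faster rate must come from further assumptions.

\subsection{Relation to counterfactual exercises}

The bounds carry over to general equilibrium. Let $\Theta$ stack several outcomes. Suppose that the rest of the economy, including a counterfactual policy rule, is a known relation $m=\Xi y+m^0$, with $\Xi$ bounded in the supremum norm. If $\Theta$ and $\Theta'$ have summable equilibrium paths $m$ and $m'$, then
\[
(I-\Xi\Theta')(m'-m)=\Xi(\Theta'-\Theta)m .
\]
Consider candidates $\Theta'$ that are uniformly determinate, in the sense that $I-\Xi\Theta'$ is bounded below in that norm by a fixed constant. Among them, the error in the counterfactual is at most a constant times $\|(\Theta'-\Theta)m\|_\infty$, to which the upper bound applies. Assumption~\ref{ass:path} is not needed for this step. The proof shows that the upper bound holds for any path of order $\tau^t$, $\tau<1$, with $\alpha=\min_{|z|=1/\tau}\omega(z)$.

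\subsection{Scope of the theorem}

The upper bound uses the economic model only through Proposition~\ref{prop:ant}. It therefore extends to other restrictions on individual dynamics. Crouzeix and Palencia (2017) show that $\|\psi(R)\|\le(1+\sqrt2)\sup|\psi|$ for any bounded operator $R$ on a Hilbert space and any polynomial $\psi$, with the supremum taken over the numerical range of $R$. Hence $E$ can be any compact convex set in $|\lambda|\le\beta$ that has more than one point and contains the numerical range of $\beta P$. We claim sharpness only for the three classes above.

The theorem determines exponents. It ignores subexponential factors, which depend on $\beta$, $\rho$ and the shock distribution and may matter for small $r$. For a given set of shocks, the relevant statement is Proposition~\ref{prop:bound}, which involves neither limits nor randomness.

\section{Estimation and inference}\label{sec:inf}

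This section turns the bounds into confidence intervals and shows that their rate cannot be improved.

Suppose first that the estimation errors of the $u^i$ and of $v$ are at most $\delta_1$ in the $\ell^1$ norm, and those of the $y^i$ at most $\delta_2$ in the $\ell^2$ norm. The errors may be biased and dependent. Propositions~\ref{prop:ant} and~\ref{prop:bound} then apply to the estimates with $\delta=\delta_2+\delta_1/(1-\beta)$, after adding $\delta_1/(1-\beta)$ to the bound for the error in $v$. By \eqref{eq:seminorm}, using the estimates changes $\mathcal B(c)$ by at most $\delta(1+\sum_i\|c_i\|_2)$. A joint confidence region for the impulse responses thus yields intervals with the rate \eqref{eq:main} that are valid at all horizons at once.

For optimality, consider the benchmark in which the mediators' paths are known and the researcher observes
\begin{equation}\label{eq:gauss}
\widehat y^{\,i}_t=(\Theta u^i)_t+\delta\epsilon_{it},\qquad \epsilon_{it}\text{ independent }N(0,1).
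\end{equation}
The estimator in \eqref{eq:est} is $\re\sum_{i,t}c_{i,h-t}\widehat y^{\,i}_t$, where the $c_{i,j}$ are the Fourier coefficients of $c_i$. Probabilities below are conditional on the shocks' paths.

\begin{proposition}[Rate-optimal confidence intervals]\label{prop:ci}
Let $0<\gamma<1/2$, and let $z_{1-\gamma/2}$ be the standard normal quantile. Under \eqref{eq:gauss}, the interval
\[
\widehat{\mathcal C}(h)\pm\Big\{\mathcal B(c)+z_{1-\gamma/2}\,\delta\Big(\sum_i\|c_i\|_2^2\Big)^{1/2}\Big\}
\]
has coverage at least $1-\gamma$ for every $\Theta\in\cE$. In the setting of Theorem~\ref{thm:main}(i), the weights from \eqref{eq:program} give it length $(e^{-r/(qC)}+\delta)^{\alpha+o(1)}$. At every interior $\Theta$, any interval with coverage $1-\gamma$ over $\cE$ has expected length at least of this order.
\end{proposition}

Appendix~\ref{app:rest} gives the proof.

With $\delta=T^{-1/2}$, about $(qC/2)\log T$ shocks give the rate $T^{-\alpha/2+o(1)}$. When the exposure path is no more persistent than the shocks, this is the parametric exponent, although the class of economies is infinite-dimensional.

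\section{Conclusion}\label{sec:con}

This paper measures how much identified shocks reveal about a transmission channel when heterogeneous agents anticipate the mediator. The identified set shrinks exponentially in the number of shocks and as a power of their measurement error, and both exponents are determined exactly. Qualitative restrictions on individual dynamics lower the required number of shocks from the order of the planning horizon to its square root or its logarithm. The analysis is to first order and assumes that agents observe the shocks. Economies with dispersed information, and an application to existing shock series, are left for future work.

\appendix

\section{Proofs of Propositions~\ref{prop:ant} and~\ref{prop:bound}}\label{app:ant}

\begin{proof}[Proof of Proposition~\ref{prop:ant}]
Norms of functions are $L^2$ norms under the steady-state law of $(x,a)$, and a bar denotes the steady-state average over $a$ given $x$. Thus $P\phi=\overline{Q\phi}$. By Jensen's inequality and stationarity, $Q$ and $P$ are contractions.

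The map in \eqref{eq:bellman} is a smooth contraction on bounded sequences of bounded functions, so its fixed point is differentiable in $e$. Let $\kappa_t(x,a)$ be the derivative of the expression in braces. The derivative of $V_t$ is $\bar\kappa_t$, so $\kappa_t=g'e_t+\beta Q\bar\kappa_{t+1}$ and
\begin{equation}\label{eq:kappa}
\kappa_t=g'e_t+\beta\sum_{j\ge0}Q(\beta P)^j\bar g'e_{t+1+j}.
\end{equation}
The log probability of the action taken at date $s$ has derivative $\kappa_s-\bar\kappa_s$. Neither $\mu$ nor $Q$ depends on $e$. For bounded $f$, the derivative of $\Ex f(x_t,a_t)$ is therefore
\begin{equation}\label{eq:score}
\sum_{s=0}^t\Ex\big[f(x_t,a_t)(\kappa_s-\bar\kappa_s)(x_s,a_s)\big]=\sum_{s=0}^t\Ex\big[(D_{t-s}f)\,\kappa_s\big],
\end{equation}
where $f^{[0]}=f$, $f^{[j+1]}=Q\overline{f^{[j]}}$ and $D_jf=f^{[j]}-\overline{f^{[j]}}$. Since
\[
\|D_jf\|^2=\|f^{[j]}\|^2-\|\overline{f^{[j]}}\|^2\le\|f^{[j]}\|^2-\|f^{[j+1]}\|^2,
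\]
we have $\sum_j\|D_jf\|^2\le\|f\|^2$. Put $B_j=\sum_{\ell\le j}D_{j-\ell}f_\ell$. Then $(\Theta e)_t=\sum_{s\le t}\Ex[B_{t-s}\kappa_s]$, and the triangle inequality gives $(\sum_j\|B_j\|^2)^{1/2}\le\sum_\ell F_\ell=1$.

The sequence $(\kappa_t)$ is summable. Hence $\Theta e$ is square-summable, with transform $\Ex[B(z)\kappa(z)]$ on $\T$. We take this as the definition of $(\Theta e)(z)$ and set $B_\Theta(z)=\|B(z)\|$. Summing \eqref{eq:kappa} against $z^t$,
\[
\kappa(z)=\sum_k\big\{g_ke_k(z)+\beta Q\psi_k(\beta P)\bar g_k\big\},\qquad
\psi_k(\lambda)=\frac{e_k(z)-e_k(\lambda)}{z-\lambda}.
\]
It remains to show $\|\psi_k(\beta P)\|\le\max_E|\psi_k|$. The inequality of von Neumann (1951) states that $\|\psi(R)\|\le\max_{|\zeta|\le1}|\psi(\zeta)|$ for a contraction $R$ and $\psi$ analytic near the closed unit disk. In the unrestricted class, apply it to $R=P$. In the sticky class, apply it to $R=2P-I$, which is a Markov kernel that preserves $\mu$. In the reversible class, $P$ is self-adjoint and the spectral theorem applies.
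\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bound}]
Let $e^z=v-\sum_ic_i(z)u^i$. For almost every $z$,
\[
(\Theta v)(z)-\sum_ic_i(z)y^i(z)=(\Theta e^z)(z)+\sum_ic_i(z)(\Theta u^i-y^i)(z).
\]
Multiply by $z^{-h}$ and integrate. Proposition~\ref{prop:ant} and the Cauchy--Schwarz inequality give \eqref{eq:bound}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

Throughout, $n\to\infty$, $N=nq$, and $\lesssim$ denotes an inequality up to a factor $e^{o(n)}$. Let $\mathsf H$ be the Hilbert space of complex paths with norm $\|\cdot\|_\rho$, which is the root mean square of $e(z)$ on $|z|=1/\rho$. Steps 1--3 hold for any closed disk or interval $E$ in $|\lambda|\le\beta$, with $\omega$, $C$ and $\alpha$ defined from that set.

\medskip\noindent\emph{Step 1: Choice of discount factors.}
Let $[z,\lambda]=\rho(z-\lambda)/(1-\rho^2\bar\lambda z)$. Choose nodes $\lambda_1,\ldots,\lambda_n\in E$ to maximize $\prod_{i<j}|[\lambda_i,\lambda_j]|$, and write the maximum as $d_n^{n(n-1)/2}$. The nodes are distinct. We use the classical theorem that $d_n$ decreases to $e^{-1/C}$, that is, that hyperbolic transfinite diameter equals hyperbolic capacity (Tsuji, 1959, Chapter III). Set $b(z)=\prod_j[z,\lambda_j]$, which has modulus one on $|z|=1/\rho$. Adding any point of $E$ to the nodes shows that $\max_E|b|\le d_n^n$.

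For any product $\tilde b$ of $n$ such factors with zeros in $E$, the function
\[
(1-\omega)\log\max_E|\tilde b|-\log|\tilde b|
\]
is harmonic on $\{|z|<1/\rho\}\setminus E$, and nonnegative by the maximum principle. By \eqref{eq:Calpha}, its average over $\T$ is $(n+C\log\max_E|\tilde b|)\log(1/\rho)$. Hence $\max_E|\tilde b|\ge e^{-n/C}$. For $\tilde b=b$, the average is $o(n)$, and Harnack's inequality gives
\begin{equation}\label{eq:b}
\max_E|b|=e^{-n/C+o(n)},\qquad |b(z)|=e^{-n(1-\omega(z))/C+o(n)},
\end{equation}
locally uniformly on $\{|z|<1/\rho\}\setminus E$. Let $b_j$ be $b$ without its $j$th factor. By the choice of nodes, $|b_j|$ is maximized over $E$ at $\lambda_j$. Therefore
\begin{equation}\label{eq:bj}
|b_j(\lambda_j)|\ge e^{-n/C}.
\end{equation}

\medskip\noindent\emph{Step 2: Interpolation.}
For a path $e$, let $\Pi e$ be $b$ times the sum of the principal parts of $e/b$ at the nodes. Define the path $We$ by
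\[
e=\Pi e+b\,We .
\]
The map $\Pi$ depends only on the $N$ numbers $e_k(\lambda_j)$, and its range $\mathcal R\subset\mathsf H$ has dimension $N$. On $|z|=1/\rho$, the function $\Pi e/b$ contains only negative powers of $z$, so $\mathcal R$ is orthogonal to $b\mathsf H$. On $\mathsf H$, therefore, $\Pi$ is the orthogonal projection onto $\mathcal R$, and $\|We\|_\rho\le\|e\|_\rho$.

Put $G=e^{n(1-\alpha)/C}$. We claim that, under Assumption~\ref{ass:path},
\begin{equation}\label{eq:interp}
\sup_{|z|\le1}|Wv(z)|\lesssim G,\qquad G\lesssim\|\Pi v\|_\rho\lesssim G .
\end{equation}
Remove small disks around the poles of $v$ from a disk of radius slightly below $1/\rho$, and let $\Gamma$ be the boundary of the resulting region. The integral
\[
\frac1{2\pi i}\oint_\Gamma\frac{v(t)}{b(t)(t-z)}\,dt
\]
equals $Wv(z)$ for $|z|\le1$ and $-\Pi v(z)/b(z)$ for $|z|=1/\rho$. The minimum of $\omega$ on $\Gamma$ can be made arbitrarily close to $\alpha$, so \eqref{eq:b} gives both upper bounds. If we know only that $v_t=O(\tau^t)$, take for $\Gamma$ a circle of radius slightly below $\min\{1/\tau,1/\rho\}$. The upper bounds then hold with $\alpha=\min_{|z|=1/\tau}\omega$.

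For the lower bound, suppose first that $\alpha=1$. Then $b\,Wv\to0$ on $E$, so $\Pi v\to v$ on $E$. Since $v$ does not vanish identically on $E$, the norm $\|\Pi v\|_\rho$ stays away from zero. If $\alpha<1$, take a pole $t$ with $\omega(t)=\alpha$. Let $\chi$ be a polynomial whose zeros are the poles of $v$, with multiplicities. The function $\chi\,Wv=(\chi v-\chi\,\Pi v)/b$ is analytic in $|z|<1/\rho$. At $t$ it equals $(\chi v)(t)/b(t)$, where $(\chi v)(t)\ne0$. For $|t|<R<1/\rho$, the maximum principle gives
\[
\frac1{|b(t)|}\le K_R\,\frac{1+\|\Pi v\|_\rho}{\min_{|z|=R}|b|},
\]
with $K_R$ independent of $n$. Apply \eqref{eq:b} and let $R\uparrow1/\rho$. This proves \eqref{eq:interp}.

\medskip\noindent\emph{Step 3: Estimates for the shocks.}
The paths $u^i$ are summable almost surely. Let $\varphi\neq0$ be a complex linear functional that is continuous on summable paths, and let $\|\varphi\|$ be its norm on $\mathsf H$. Applying Assumption~\ref{ass:shock} to its real and imaginary parts gives
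\begin{equation}\label{eq:smallball}
\Ex|\varphi(u^i)|^2\le A\|\varphi\|^2,\qquad\Pr\big(|\varphi(u^i)|\le s\|\varphi\|\big)\le2As .
\end{equation}
Let $Z$ be a $p\times p$ matrix with independent columns $Z_i$ such that $\Pr(|\vartheta^*Z_i|\le s)\le2As$ for all unit vectors $\vartheta$. The norm of row $i$ of $Z^{-1}$ is the reciprocal of the distance from $Z_i$ to the span of the other columns. Conditioning on those columns and taking a union bound,
\begin{equation}\label{eq:inv}
\Pr\big(\|Z^{-1}\|\ge1/s\big)\le2Ap^{3/2}s .
\end{equation}

Identify $\mathcal R$ isometrically with $\mathbb C^N$, and let $X$ have columns $\Pi u^1,\ldots,\Pi u^N$. By \eqref{eq:smallball}, the bound \eqref{eq:inv} applies to $X$, and $\Ex\|\Pi u^i\|_\rho^2\le AN$. Each coordinate of $(We)_t$ is a functional of norm at most $\rho^t$, so $\Ex\|Wu^i\|_1\le q\sqrt A/(1-\rho)$. For any path $e$, set
\[
e^\perp=e-\sum_{i\le N}(X^{-1}\Pi e)_i\,u^i .
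\]
Then $\Pi e^\perp=0$, so that $e^\perp=b\,We^\perp$.

Let $M(z)$ be the $q\times3q$ matrix with columns $W(u^{N+j})^\perp(z)$, $j=1,\ldots,3q$. Fix $z\in\T$ and condition on the first $N$ shocks. For a unit vector $\vartheta\in\mathbb C^q$, the functional $e\mapsto\vartheta^*We^\perp(z)$ takes the value one at $e=b\vartheta$, so its norm is at least one. Thus \eqref{eq:inv} applies to each of three independent $q\times q$ blocks of $M(z)$. It follows that $M(z)$ has full row rank almost surely, and that its pseudoinverse satisfies $\Pr(\|M(z)^+\|\ge1/s)\le(2Aq^{3/2}s)^3$. Hence $\Ex\|M(z)^+\|^2$ is bounded uniformly in $n$ and $z$.

By Markov's inequality, Fubini's theorem and the Borel--Cantelli lemma, almost surely for all large $n$, the matrix $M(z)$ has full row rank for almost every $z\in\T$ and
\begin{equation}\label{eq:events}
\begin{gathered}
\|\Pi u^i\|_\rho\le n^2i\quad(i\ge1),\qquad\|Wu^i\|_1\le n^3\quad(i\le N+3q),\\
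\|X^{-1}\|\le n^4,\qquad\int_\T\|M(z)^+\|^2\le n^2 .
\end{gathered}
\end{equation}

\medskip\noindent\emph{Step 4: The upper bound.}
Suppose that $r\ge N+3q$. By \eqref{eq:interp} and \eqref{eq:events}, $|Wv^\perp|\lesssim G$ and $\|M\|\lesssim1$ on the closed unit disk. Put $w(z)=M(z)^+Wv^\perp(z)$, so that $\|w\|_{L^2(\T)}\lesssim G$. For fixed $z\in\T$, consider the path
\[
e^z=v^\perp-\sum_{j\le3q}w_j(z)(u^{N+j})^\perp,\qquad
e^z(\lambda)=b(\lambda)\big\{Wv^\perp(\lambda)-M(\lambda)w(z)\big\}.
\]
It has the form $v-\sum_ic_i(z)u^i$, and \eqref{eq:events} gives $\sum_i\|c_i\|_2\lesssim G$. It vanishes at $\lambda=z$. Since $|z-\lambda|\ge1-\beta$ on $E$, \eqref{eq:b} gives $\|e^z\|_z\lesssim e^{-n/C}(G+|w(z)|)$. Therefore
\[
\mathcal B(c)+\delta\sum_i\|c_i\|_2\lesssim(e^{-n/C}+\delta)\,G .
\]
Take $n=\min\{\lfloor r/q\rfloor-3,\lfloor C\log(1/\delta)\rfloor\}$. Then $\delta\le e^{-n/C}$, and the right side is at most $2e^{-n\alpha/C}$. Moreover, $e^{-n/C}$ is within a constant factor of $e^{-r/(qC)}+\delta$. Proposition~\ref{prop:bound}, with $y^i=\Theta u^i$, now gives the upper bound in (i).

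If $\|v\|_\rho\le1$, then $\|\Pi v\|_\rho\le1$ and $|Wv|\le(1-\rho^2)^{-1/2}$ on the closed unit disk. The same argument applies with $G=1$, uniformly in $v$. This is the upper bound in (ii).

\medskip\noindent\emph{Step 5: Economies that compute a present value.}
Fix a small $\nu>0$. Let $S_\nu$ be the disk or interval with the same center as $S$ and radius smaller by $\nu$, and let $E_\nu=\beta S_\nu$. Put $F=\min\{F_h,F_{h+1}\}$. We show that, for $\lambda=\beta\zeta\in E_\nu$, a mediator $k$ and a complex $c$ with $|c|\le1$, the class $\cE$ contains the map
\begin{equation}\label{eq:atom}
e\longmapsto\Big(\frac{\beta\nu F}4\,\re\{c\,e_k(\lambda)\}\,\mathbf 1\{t=h\}\Big)_{t\ge0}.
\end{equation}

Let the state be $x\in\T$, the actions $a=\pm1$, and $g_0=0$. The next state is $Zx$, where $Z\in\T$ is random with mean $\zeta+a\nu\in S$. Such a law exists for each $a$. In the sticky class, it can be chosen with mass at least one half at $1$. In the reversible class, it can be chosen on $\{-1,1\}$. The steady-state value is constant, so both actions have probability one half. The uniform law is invariant, and $P$ is sticky or reversible as required.

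Let $g_k=\re x$, with the other coordinates zero. Since $P^j\re x=\re(\zeta^jx)$, \eqref{eq:kappa} gives
\[
\kappa_t-\bar\kappa_t=\beta\nu\,a\re(s_tx),\qquad s_t=\sum_{j\ge0}\lambda^je_{k,t+1+j}.
\]
The function $f=a\re(\bar\gamma x)$, where $\bar\gamma$ is the complex conjugate of $\gamma$, averages to zero over actions. By \eqref{eq:score}, its population mean responds by $(\beta\nu/2)\re(\gamma s_t)$ at date $t$. Take $f_h$ of this form with $\gamma=Fc\lambda$, take $f_{h+1}$ with $\gamma=-Fc$, and set the other lags to zero. We have $\lambda s_0=e_k(\lambda)-e_{k,0}$ and $\lambda s_t-s_{t-1}=-e_{k,t}$ for $t\ge1$. The outcome therefore does not respond before date $h$, and at date $h+t$ it responds by
\[
\frac{\beta\nu F}2\Big[\re\{c\,e_k(\lambda)\}\mathbf 1\{t=0\}-(\re c)\,e_{k,t}\Big].
\]
A second population has a single state, $a=\pm1$, $g_0=0$, $g_k=a$ and $f_h=(\beta\nu F/2)(\re c)\,a$. Its response is the last term with the opposite sign. Merging the two in equal shares gives \eqref{eq:atom}.

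\medskip\noindent\emph{Step 6: The lower bound in (i).}
Apply Steps 1--3 to $E_\nu$, and denote the resulting objects by $\omega_\nu$, $C_\nu$ and $\alpha_\nu$. For a unit vector $\vartheta\in\mathcal R$, write
\[
\varphi_\vartheta(e)=\langle\Pi e,\vartheta\rangle_\rho=\sum_{k,j}\gamma_{kj}e_k(\lambda_j).
\]
This functional has norm one. Evaluating it at the path with $k$th coordinate $b_j$ and other coordinates zero, \eqref{eq:bj} gives $|\gamma_{kj}|\le e^{n/C_\nu}$. An average of $N$ maps of the form \eqref{eq:atom} is thus an economy $\Theta_n\in\cE$ with
\begin{equation}\label{eq:thetan}
(\Theta_ne)_t=\frac{\beta\nu F}{4N}\,e^{-n/C_\nu}\,\re\varphi_\vartheta(e)\,\mathbf 1\{t=h\}.
\end{equation}
If $\Theta/(1-\eta)\in\cE$, then $\Theta+\eta\Theta_n\in\cE$ by convexity.

We now choose $\vartheta$. Let $\vartheta_0=\Pi v/\|\Pi v\|_\rho$, which is not random. Project $\Pi u^1,\ldots,\Pi u^{N-1}$ onto the orthogonal complement of $\vartheta_0$ in $\mathcal R$. By \eqref{eq:inv}, almost surely for large $n$, the resulting square matrix has an inverse of norm at most $n^4$. With \eqref{eq:events}, this yields $\vartheta_1\perp\vartheta_0$ such that $\|\vartheta_1\|_\rho\lesssim1$ and $\vartheta_0+\vartheta_1$ is orthogonal to $\Pi u^1,\ldots,\Pi u^{N-1}$. Let $\vartheta$ be $\vartheta_0+\vartheta_1$ scaled to unit length. Then $\varphi_\vartheta(v)$ is real and $\varphi_\vartheta(v)\gtrsim\|\Pi v\|_\rho$. By \eqref{eq:interp}, \eqref{eq:events} and \eqref{eq:thetan},
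\begin{equation}\label{eq:three}
(\Theta_nv)_h\gtrsim e^{-n\alpha_\nu/C_\nu},\qquad
\Theta_nu^i=0\ \ (i<N),\qquad
\|\Theta_nu^i\|_2\le n^2i\,e^{-n/C_\nu}.
\end{equation}

Take $n=\min\{\lfloor r/q\rfloor+1,\lceil(1+\nu)C_\nu\log(1/\delta)\rceil\}$. If the first term is the minimum, then $r<N$ and $\Theta_n$ vanishes on all observed shocks. Otherwise, for $i\le r$,
\begin{equation}\label{eq:hidden}
\|\Theta_nu^i\|_2\le n^2r\,\delta^{1+\nu}=\delta^{1+\nu-o(1)},
\end{equation}
which is eventually below $\delta$. In both cases $\Theta+\eta\Theta_n$ fits the data, so $|\cI(r,\delta)|\gtrsim e^{-n\alpha_\nu/C_\nu}$.

It remains to let $\nu\to0$ along a sequence. By the maximum principle, $0\le\omega_\nu-\omega\le\max_E\omega_\nu$. Also, $\omega_\nu$ is at most a fixed multiple of the Green function of $\mathbb C\setminus E_\nu$ with pole at infinity. For disks and intervals, that function tends to zero uniformly on $E$. Hence $\omega_\nu\to\omega$ uniformly, and \eqref{eq:Calpha} gives $C_\nu\to C$ and $\alpha_\nu\to\alpha$. This proves \eqref{eq:main}. Since $|\cI(r,\delta)|$ is at most twice the right side of \eqref{eq:bound}, the infimum of the latter has the same rate.

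\medskip\noindent\emph{Step 7: The lower bound in (ii).}
Take arbitrary paths $u^1,\ldots,u^r$ and $n=\lfloor r/q\rfloor+1$. Since $N>r$, some unit vector $\vartheta\in\mathcal R$ is orthogonal to every $\Pi u^i$. Split $\vartheta$ into its $q$ coordinates, and each of these into real and imaginary parts. Because $\varphi_\vartheta(\vartheta)=1$, one of these $2q$ real paths, say $v$, has $|\varphi_\vartheta(v)|\ge1/(2q)$, and $\|v\|_\rho\le1$. Multiply $\vartheta$ by a scalar of modulus one to make $\varphi_\vartheta(v)$ positive. The economy \eqref{eq:thetan} vanishes on all shocks, so
\[
L_r\ge\frac{\eta\beta\nu F}{8qN}\,e^{-n/C_\nu}.
\]
This bound does not depend on the shocks. Let $r\to\infty$ and then $\nu\to0$. \qed

\section{Proofs of Propositions~\ref{prop:const} and~\ref{prop:ci}}\label{app:rest}

\begin{proof}[Proof of Proposition~\ref{prop:const}]
Capacity is conformally invariant, and the annulus $s<|w|<1$ has $C=1/\log(1/s)$. Put $w=\rho z$. In the unrestricted class, the domain is this annulus with $s=\sigma$. In the sticky class, $E$ becomes the disk with diameter $[0,\sigma]$. The map $w\mapsto(w-s)/(1-sw)$, with $s=(1-\sqrt{1-\sigma^2})/\sigma$, sends it to $|w|\le s$, and $\log(1/s)=\operatorname{arccosh}(1/\sigma)$. In the reversible class, $w\mapsto(w+\sigma)/(1+\sigma w)$ sends $[-\sigma,\sigma]$ to $[0,\varkappa]$. The unit disk with this slit is Gr\"otzsch's ring, for which $\log(1/s)=\pi\mathbf K(\sqrt{1-\varkappa^2})/\{2\mathbf K(\varkappa)\}$. The limits in the table follow by expansion, using $\mathbf K(0)=\pi/2$ and $\mathbf K(\varkappa)=\log(4/\sqrt{1-\varkappa^2})+o(1)$.

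By the maximum principle, $\omega$ lies between two multiples of the Green function of $\mathbb C\setminus E$ on $|z|\le1/\rho$. For fixed $\rho$ and $\beta\ge1/2$, the multiples are bounded away from zero and infinity. At $z=1/\tau$, the three Green functions equal $\log\{1/(\tau\beta)\}$, $\log\{2/(\tau\beta)-1\}$ and $\operatorname{arccosh}\{1/(\tau\beta)\}$. These have the stated orders.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ci}]
The estimator is normal with variance at most $\delta^2\sum_i\|c_i\|_2^2$. Its bias is at most $\mathcal B(c)$ by Proposition~\ref{prop:bound}. This gives the coverage. The upper bound on the length follows from Step 4 of Appendix~\ref{app:main}, because \eqref{eq:program} minimizes $\mathcal B(c)^2+\delta^2\sum_i\|c_i\|_2^2$.

For the lower bound, compare $\Theta$ with the economy $\Theta+\eta\Theta_n$ of Step 6. The Kullback--Leibler divergence between the two laws of the data is $\eta^2\sum_{i\le r}\|\Theta_nu^i\|_2^2/(2\delta^2)$. It is either zero or, by \eqref{eq:hidden}, at most $\delta^{2\nu-o(1)}$. The total variation distance therefore tends to zero. Under $\Theta$, a valid interval contains both contributions with probability at least $1-2\gamma-o(1)$. By \eqref{eq:three}, its expected length is $\gtrsim e^{-n\alpha_\nu/C_\nu}$. Let $\nu\to0$ as before.
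\end{proof}

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

Armstrong, T.~B. and Koles\'ar, M. (2018), `Optimal inference in a class of regression models', \emph{Econometrica} 86, 655--683.

Artu\c c, E., Chaudhuri, S. and McLaren, J. (2010), `Trade shocks and labor adjustment: a structural empirical approach', \emph{American Economic Review} 100, 1008--1045.

Auclert, A., Bard\'oczy, B., Rognlie, M. and Straub, L. (2021), `Using the sequence-space Jacobian to solve and estimate heterogeneous-agent models', \emph{Econometrica} 89, 2375--2408.

Barnichon, R. and Mesters, G. (2020), `Identifying modern macro equations with old shocks', \emph{Quarterly Journal of Economics} 135, 2255--2298.

Beckermann, B. and Townsend, A. (2017), `On the singular values of matrices with displacement structure', \emph{SIAM Journal on Matrix Analysis and Applications} 38, 1227--1248.

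Beraja, M. (2023), `A semistructural methodology for policy counterfactuals', \emph{Journal of Political Economy} 131, 190--201.

Bernanke, B.~S., Gertler, M. and Watson, M. (1997), `Systematic monetary policy and the effects of oil price shocks', \emph{Brookings Papers on Economic Activity} 1997(1), 91--157.

Caravello, T.~E., McKay, A. and Wolf, C.~K. (2026), `Evaluating monetary policy counterfactuals: (when) do we need structural models?', working paper.

Crouzeix, M. and Palencia, C. (2017), `The numerical range is a $(1+\sqrt2)$-spectral set', \emph{SIAM Journal on Matrix Analysis and Applications} 38, 649--655.

Demanet, L. and Townsend, A. (2019), `Stable extrapolation of analytic functions', \emph{Foundations of Computational Mathematics} 19, 297--331.

Donoho, D.~L. (1994), `Statistical estimation and optimal recovery', \emph{Annals of Statistics} 22, 238--270.

Dufour, J.-M. and Wang, E. (2025), `Transmission channels, dynamic mediation, and higher-order impulse responses', arXiv:2509.05284.

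Fisher, S.~D. and Micchelli, C.~A. (1980), `The $n$-width of sets of analytic functions', \emph{Duke Mathematical Journal} 47, 789--801.

Halikias, D. and Townsend, A. (2022), `Structured matrix recovery from matrix-vector products', arXiv:2212.09841.

Halko, N., Martinsson, P.-G. and Tropp, J.~A. (2011), `Finding structure with randomness', \emph{SIAM Review} 53, 217--288.

Kaplan, G., Moll, B. and Violante, G.~L. (2018), `Monetary policy according to HANK', \emph{American Economic Review} 108, 697--743.

Kilian, L. and Lewis, L.~T. (2011), `Does the Fed respond to oil price shocks?', \emph{Economic Journal} 121, 1047--1072.

Lucas, R.~E. (1976), `Econometric policy evaluation: a critique', \emph{Carnegie-Rochester Conference Series on Public Policy} 1, 19--46.

McKay, A. and Wolf, C.~K. (2023), `What can time-series regressions tell us about policy counterfactuals?', \emph{Econometrica} 91, 1695--1725.

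Rust, J. (1987), `Optimal replacement of GMC bus engines: an empirical model of Harold Zurcher', \emph{Econometrica} 55, 999--1033.

Sims, C.~A. and Zha, T. (2006), `Does monetary policy generate recessions?', \emph{Macroeconomic Dynamics} 10, 231--272.

Tsuji, M. (1959), \emph{Potential Theory in Modern Function Theory}, Maruzen, Tokyo.

von Neumann, J. (1951), `Eine Spektraltheorie f\"ur allgemeine Operatoren eines unit\"aren Raumes', \emph{Mathematische Nachrichten} 4, 258--281.

Walsh, J.~L. (1935), \emph{Interpolation and Approximation by Rational Functions in the Complex Domain}, American Mathematical Society.

Wang, E. (2024), `Local projections identify the same policy counterfactuals as empirical and structural models', arXiv:2409.09577.

Wegner, E., Lieb, L., Smeekes, S. and Wilms, I. (2025), `Transmission channel analysis in dynamic models', arXiv:2405.18987.

Widom, H. (1972), `Rational approximation and $n$-dimensional diameter', \emph{Journal of Approximation Theory} 5, 343--361.
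\endgroup

\end{document}
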